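\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\M}{\mathcal M}
\newcommand{\dbar}{\overline\partial}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\diag}{diag}

\title[Inverse problems for the Cauchy--Riemann equation]
{Inverse Problems for the Nonlinear Cauchy--Riemann Equation:
Recovery of an Almost Complex Manifold from Local Data}
\author{Claude}
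\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask whether a closed almost complex manifold, tamed by a symplectic form,
is determined by observing its pseudoholomorphic curves in an arbitrarily
small open set $U$.

We first take as data the boundary values and areas of the holomorphic discs
with boundary in $U$. In every dimension, they determine the structure along
each such disc, up to a local diffeomorphism. They determine the whole
manifold if it is $\CP^n$ with an arbitrary smooth tame structure, or if it is
a unirational projective manifold. The competing manifold may be any closed
tame almost complex manifold.

On $\CP^2$ we show that two finite-dimensional families of unparametrized
curves suffice: the intersections of $U$ with the lines and the conics
determine every tame structure up to a diffeomorphism fixing $U$.
\end{abstract}

\maketitle
\tableofcontents

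\section{Introduction}

In a geometric inverse problem one observes solutions of a differential
equation in an accessible region and tries to infer the geometry through
which they have passed. The solutions are harmonic functions in Calder\'on's
problem \cite{Ca}, geodesics in the boundary rigidity problem \cite{Mi}, and
minimal surfaces in the more recent works \cite{ABN,CLLT}.

This article concerns the nonlinear Cauchy--Riemann equation
\begin{equation}\label{eq:CR}
 \partial_xu+J(u)\,\partial_yu=0 .
\end{equation}
Here $u$ maps a planar domain to a manifold $X$ of dimension $2n\ge4$, and
$J$ is a smooth almost complex structure on $X$. Solutions are called
\emph{$J$-holomorphic}. Both $X$ and $J$ are unknown outside an open set $U$.
The question is the following.

\medskip
\emph{Do the parts of the $J$-holomorphic curves that can be seen in $U$
determine $(X,J)$?}
\medskip

The coefficient in \eqref{eq:CR} is evaluated along the solution. Thus the
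observer does not know where a curve goes after leaving $U$, or whether two
curves pass through the same hidden point. Moreover, $J$ is only smooth, so
its restriction to $U$ does not determine it elsewhere.

\subsection{Main results}

A \emph{tame manifold} is a triple $(X,\omega,J)$, where $X$ is closed and
connected, $\omega$ is symplectic, and $\omega(v,Jv)>0$ for $v\ne0$. Let $D$
be the unit disc. For $0<a\le\infty$, let $\M^a$ be the set of solutions
$u\in H^3(D,X)$ of \eqref{eq:CR} such that
\[
 u(\partial D)\subset U,\qquad E(u):=\int_Du^*\omega<a .
\]
The \emph{Cauchy data set} is
\[
 \mathscr C^a=\{(u|_{\partial D},E(u))\,;\,u\in\M^a\}.
\]

Throughout, $(X_j,\omega_j,J_j)$, $j=1,2$, are tame manifolds, $U$ is a
nonempty connected manifold embedded as an open subset in both of them, and
\[
 J_1=J_2\quad\text{on }U .
\]
Objects associated with $X_j$ carry the index $j$. A map between almost
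complex manifolds is \emph{holomorphic} if its differential is complex linear.

\begin{theorem}[Uniqueness along discs]\label{thm:local}
Suppose that $\mathscr C^a_1=\mathscr C^a_2$. Then there are a connected
almost complex manifold $Y$, an open embedding $\iota\colon U\to Y$, and
holomorphic local diffeomorphisms $\pi_j\colon Y\to X_j$ with
$\pi_j\circ\iota=\mathrm{Id}_U$, which have the following property. If
$u_1\in\M_1^a$ and $u_2\in\M_2^a$ have the same boundary values, then there is
a continuous map $\widehat u\colon\overline D\to Y$ such that
\[
 \widehat u(\partial D)\subset\iota(U),\qquad
 u_1=\pi_1\circ\widehat u,\qquad u_2=\pi_2\circ\widehat u .
\]
\end{theorem}

In this generality one cannot conclude that $X_1$ and $X_2$ are isomorphic.
For instance, discs lift to covering spaces. Hence a finite covering that is
injective on $U$, equipped with the lifted structures, has the same Cauchy
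data as its base. The next theorem gives global uniqueness for two classes of
manifolds. We normalize the Fubini--Study form $\omega_{FS}$ so that lines
have area one.

\begin{theorem}[Global uniqueness]\label{thm:global}
Suppose that one of the following holds:
\begin{enumerate}[(i)]
\item $(X_1,\omega_1)=(\CP^n,\omega_{FS})$, $J_1$ is any tame structure, and
$\mathscr C^1_1=\mathscr C^1_2$;
\item $(X_1,J_1)$ is a unirational complex projective manifold and
$\mathscr C^\infty_1=\mathscr C^\infty_2$.
\end{enumerate}
Then there is a diffeomorphism $F\colon X_1\to X_2$ with
\begin{equation}\label{eq:gauge}
 F|_U=\mathrm{Id},\qquad F_*J_1=J_2 .
\end{equation}
\end{theorem}

In (i), $J_1$ need not be analytic, generic, or close to the standard
structure, and its lines need not form a manifold. Case (ii) includes flag
manifolds, projective toric manifolds, and iterated blow-ups of $\CP^n$ along
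smooth centers. In both cases the topology of $X_2$ is part of the conclusion.

For $n=2$ much less information is needed. If $J$ is a tame structure on
$(\CP^2,\omega_{FS})$, put
\[
 \mathscr T^d=\{C\cap U\,;\,C\text{ is an embedded $J$-holomorphic sphere of
 degree $d$ meeting }U\}.
\]
The elements of $\mathscr T^d$ are subsets of $U$, without parametrization.

\begin{theorem}[Uniqueness from lines and conics]\label{thm:conics}
Let $(X_j,\omega_j)$, $j=1,2$, be copies of $(\CP^2,\omega_{FS})$. If
$\mathscr T_1^d=\mathscr T_2^d$ for $d=1,2$, then there is a diffeomorphism
$F\colon X_1\to X_2$ satisfying \eqref{eq:gauge}.
\end{theorem}

In particular, a tame structure on $\CP^2$ that is standard on a small ball
and has the standard lines and conics there is integrable everywhere. We do
not know whether the lines alone suffice in Theorem~\ref{thm:conics}.

The proof of Theorem~\ref{thm:local} compares two evaluation maps. Equality of
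the data identifies the Hilbert manifolds $\M_1^a$ and $\M_2^a$. Evaluation at
an interior point of the disc gives submersions from this common manifold to
$X_1$ and $X_2$. A linear inverse theorem shows that their differentials have
the same kernel, so they differ by a local diffeomorphism. For
Theorem~\ref{thm:global} we factor a map of nonzero degree through $Y$, which
forces $Y$ to be compact. Theorem~\ref{thm:conics} is proved independently, by
using degenerating conics to detect when three lines meet at a hidden point.

\subsection{Relation to earlier work}

Linearizing nonlinear boundary measurements is a method due to Isakov
\cite{Is}. Sun and Uhlmann \cite{SU} applied it in the presence of a
diffeomorphism gauge. The linear result that we use is the theorem of Albin,
Guillarmou, Tzou and Uhlmann on planar first-order systems \cite{AGTU}, which
builds on Bukhgeim's method \cite{Bu}. Spaces of germs were used by Lassas and
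Uhlmann \cite{LU} to recover a real-analytic Riemannian manifold.

The closest inverse problems concern minimal surfaces and harmonic maps.
Alexakis, Balehowsky and Nachman \cite{ABN} recover a three-dimensional metric
from minimal areas under closeness or foliation hypotheses. C\^arstea, Lassas,
Liimatainen and Tzou \cite{CLLT} recover the geometry of a minimal surface
from its nearby deformations. Mu\~noz-Thon \cite{MT} recovers jets of the
target metric from harmonic maps, and thereby treats analytic targets. We are
not aware of an earlier treatment of the inverse problem for \eqref{eq:CR}.

In algebraic geometry, the Cartan--Fubini theorem of Hwang and Mok \cite{HM}
extends a local biholomorphism between suitable Fano manifolds when it
respects the tangents of minimal rational curves. They continue the map along
rational curves, as we do in Section~\ref{sec:uniqueness}. Their argument
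relies on complex analyticity, whereas here the continuation is supplied by
the inverse problem. The existence theory for lines and conics is due to
Gromov \cite{Gr}; see also Sikorav \cite{Si}. McKay \cite{McK} used
pseudoholomorphic lines to prove regularity of globally defined isomorphisms
of tame planes. In Theorem~\ref{thm:conics} the global map has to be
constructed.

\subsection{Structure of the article}

Section~\ref{sec:forward} treats the space of solutions, and
Section~\ref{sec:data} linearizes the Cauchy data. In
Section~\ref{sec:reduction} we pass from the linear inverse theorem to local
isomorphisms of the targets. Theorems~\ref{thm:local} and \ref{thm:global} are
proved in Section~\ref{sec:uniqueness}, and Theorem~\ref{thm:conics} in
Section~\ref{sec:conics}.

\medskip
\noindent\textbf{Notation.}
We write $A_r=\{r\le|z|\le1\}$ and $\ev_z(u)=u(z)$. Recall that
$H^3(D)\subset C^1(\overline D)$ and that $H^2(D)$ is an algebra. We use two
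standard facts; see \cite[Sections~2.3 and 4.6]{MS}.

\begin{enumerate}
\item[(UC)] Let $\Omega\subset\C$ be open and connected. Let $I$ be a $C^1$
real matrix function with $I^2=-1$, and let $B$ be a locally bounded
measurable real matrix function. If $w\in W^{1,4}_{\rm loc}(\Omega)$ solves
$\partial_xw+I\partial_yw+Bw=0$, then either $w\equiv0$ or the zeros of $w$
are isolated.
\item[(GC)] Let $v_k\colon D\to X$ be holomorphic maps of bounded area to a
tame manifold. After passing to a subsequence, there are a holomorphic map
$v\colon D\to X$, a finite set $S\subset D$, and numbers $m_s>0$ such that
$v_k\to v$ in $C^\infty_{\rm loc}(D\setminus S)$ and
$v_k^*\omega\rightharpoonup v^*\omega+\sum_{s\in S}m_s\delta_s$ in $D$.
\end{enumerate}

\section{Local theory of the nonlinear Cauchy--Riemann equation}
\label{sec:forward}

\begin{definition}[Collar]
For $u\in\M^a$, the \emph{collar} $\col(u)$ is the connected component of
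$u^{-1}(U)\subset\overline D$ that contains $\partial D$.
\end{definition}

\begin{lemma}[Unique continuation]\label{lem:uc}
\leavevmode
\begin{enumerate}[(i)]
\item Two holomorphic maps from a connected open subset of $\C$ to $X$ that
agree on a nonempty open set are equal.
\item Let $u_1\in\M_1^a$, and let $u_2\in H^3(D,X_2)$ be holomorphic with the
same boundary values. Then $u_1=u_2$ on $\col(u_1)$.
\item Two holomorphic maps in $H^3(D,X)$ with the same boundary values are
equal.
\end{enumerate}
\end{lemma}

\begin{proof}
If two solutions take values in the same chart, their difference $w=u_1-u_2$
satisfies
\[
 \partial_xw+J(u_1)\partial_yw=-(J(u_1)-J(u_2))\partial_yu_2=-Bw
\]
with $B$ locally bounded. By (UC), the set of points near which they agree is
both open and closed. This proves (i).

For (ii), both maps take values in a chart of $U$ near any given point of
$\partial D$. Extend $w$ and $B$ by zero across $\partial D$, and extend $u_1$
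as a $C^1$ map. The extension of $w$ is Lipschitz and solves the same
equation, so (UC) gives $w=0$ near $\partial D$. The open and closed argument
now applies in $\col(u_1)\cap D$, because $J_1=J_2$ on $U$. The same boundary
argument, followed by (i), proves (iii).
\end{proof}

Let $u\in\M^a$. For any torsion-free connection $\nabla$, the linearization of
\eqref{eq:CR} at $u$ is
\[
 L_u\xi=\tfrac12\bigl(\nabla_x\xi+J\nabla_y\xi+(\nabla_\xi J)\partial_yu\bigr).
\]
It does not depend on $\nabla$, since $u$ is a solution. In a complex frame of
$u^*TX$ of class $H^3$ it has the form
\begin{equation}\label{eq:L}
 L\xi=\dbar\xi+A\xi+B\overline\xi,\qquad A,B\in H^2(D;\C^{n\times n}).
\end{equation}

\begin{lemma}[The linearized equation]\label{lem:linear}
Let $L$ be as in \eqref{eq:L} and let $z_0\in D$.
\begin{enumerate}[(i)]
\item The map $\xi\mapsto(L\xi,\xi(z_0))$ from $H^3(D;\C^n)$ to
$H^2(D;\C^n)\times\C^n$ is onto.
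\item If $\xi\in H^3(D;\C^n)$ and $L\xi=0$, then
$\|\xi\|_{H^3(D)}\le C\|\xi\|_{H^{5/2}(\partial D)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1: Surjectivity.}
Extend $A$ and $B$ to $H^2$ functions on $\Omega=2D$, and consider
\[
 W^{1,4}(\Omega)\ni\xi\mapsto(L\xi,\xi(z_0))\in L^4(\Omega)\times\C^n .
\]
The composition of $L$ with the Cauchy transform is the identity plus a
compact operator on $L^4(\Omega)$. Hence the above map has range of finite
codimension, and this range is closed.

Suppose that $(\varphi,\lambda)\in L^{4/3}(\Omega)\times\C^n$ annihilates the
range for the real inner product. Extend $\varphi$, $A$ and $B$ by zero. Then
\[
 -\partial\varphi+A^*\varphi+B^T\overline\varphi=0
 \quad\text{in }\C\setminus\{z_0\}
\]
in the sense of distributions. On this set, elliptic regularity gives first
$\varphi\in W^{1,4/3}_{\rm loc}\subset L^4_{\rm loc}$ and then
$\varphi\in W^{1,4}_{\rm loc}$. Since $\varphi$ vanishes outside $\Omega$,
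(UC) gives $\varphi=0$, and consequently $\lambda=0$. Thus the map is onto.

Given a right-hand side in $H^2(D)$, extend it to $H^2(\Omega)$ and solve in
$W^{1,4}(\Omega)$. Two applications of interior regularity show that the
solution belongs to $H^3(D)$.

\medskip
\noindent\textbf{Step 2: The boundary estimate.}
Let $T\colon H^2(D)\to H^3(D)$ be a bounded right inverse of $\dbar$. If
$L\xi=0$, then $h=\xi+T(A\xi+B\overline\xi)$ is holomorphic, so
$\|h\|_{H^3(D)}\le C\|h\|_{H^{5/2}(\partial D)}$. It follows that
\[
 \|\xi\|_{H^3(D)}\le C\bigl(\|\xi\|_{H^{5/2}(\partial D)}+\|\xi\|_{H^2(D)}\bigr).
\]
A solution with zero boundary values vanishes, by (UC) applied to its
extension by zero. Since $H^3(D)\subset H^2(D)$ is compact, the last term can
be dropped.
\end{proof}

\begin{proposition}[The manifold of solutions]\label{prop:manifold}
The set $\M^a$ is a smooth Hilbert manifold with $T_u\M^a=\ker L_u$. For
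$z\in D$, the map $\ev_z\colon\M^a\to X$ is a submersion. The trace map
\[
 \rho\colon\M^a\to H^{5/2}(\partial D,U)
\]
is smooth and injective, and it has a smooth left inverse locally near each
point of $\M^a$.
\end{proposition}

\begin{proof}
The left-hand side of \eqref{eq:CR} is a smooth section of the Hilbert bundle
over $H^3(D,X)$ with fibers $H^2(D;u^*TX)$. The conditions
$u(\partial D)\subset U$ and $E(u)<a$ are open. The first two assertions
therefore follow from Lemma~\ref{lem:linear}(i) and the implicit function
theorem.

The map $\rho$ is injective by Lemma~\ref{lem:uc}(iii). By
Lemma~\ref{lem:linear}(ii), its differential is injective and has closed
range. Closed subspaces of Hilbert spaces are complemented, so the immersion
theorem provides the local left inverse.
\end{proof}

\section{The Cauchy data and their linearization}\label{sec:data}

From here through Section~\ref{sec:uniqueness} we assume that
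$\mathscr C_1^a=\mathscr C_2^a$. By Lemma~\ref{lem:uc}(iii) there is a unique
bijection $P\colon\M_1^a\to\M_2^a$ such that
\[
 Pu|_{\partial D}=u|_{\partial D},\qquad E_2(Pu)=E_1(u).
\]
Lemma~\ref{lem:uc}(ii) gives
\begin{equation}\label{eq:collar}
 Pu=u\quad\text{on }\col(u).
\end{equation}
Let $\phi$ be a M\"obius map with $\phi(\overline D)\subset\overline D$ and
$\phi(\partial D)\subset\col(u)$. Then $u\circ\phi\in\M_1^a$, because
restriction does not increase area. By \eqref{eq:collar}, the holomorphic
discs $P(u\circ\phi)$ and $(Pu)\circ\phi$ have the same boundary values. Hence
\begin{equation}\label{eq:reparam}
 P(u\circ\phi)=(Pu)\circ\phi .
\end{equation}

So far $P$ is only a bijection of sets. Before differentiating it, we must
exclude the formation of bubbles in the hidden region. This is where the areas
are used.

\begin{proposition}[Linearization of the Cauchy data]\label{prop:P}
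The map $P$ is a diffeomorphism. Its differential
$dP(u)\colon\ker L_u\to\ker L_{Pu}$ preserves boundary values. In particular,
the $H^3$ solutions of $L_u\xi=0$ and of $L_{Pu}\xi=0$ have the same set of
boundary values.
\end{proposition}

\begin{proof}
\textbf{Step 1: Continuity.}
Let $u_k\to u$ in $\M_1^a$. Choose $r<1$ such that $u$ and all $u_k$ with $k$
large map $A_r$ into $U$. Then $Pu_k=u_k$ and $Pu=u$ on $A_r$. Apply (GC) to
an arbitrary subsequence of $(Pu_k)$. The set $S$ lies in $\{|z|\le r\}$. The
limit $v$ agrees with $Pu$ in the interior of $A_r$, so $v=Pu$ by
Lemma~\ref{lem:uc}(i). Therefore
\[
 E_2(Pu)+\sum_{s\in S}m_s=\lim E_2(Pu_k)=\lim E_1(u_k)=E_1(u)=E_2(Pu),
\]
and $S$ is empty. Thus $Pu_k\to Pu$ smoothly on compact subsets of $D$, and in
$H^3$ on $A_r$. This proves that $P$ is continuous.

\medskip
\noindent\textbf{Step 2: Smoothness.}
Let $R$ be a smooth local left inverse of $\rho_2$ near $Pu$. By Step~1 we
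have $P=R\circ\rho_2\circ P=R\circ\rho_1$ near $u$, so $P$ is smooth. The same
applies to $P^{-1}$. Differentiating $\rho_2\circ P=\rho_1$ gives the
remaining assertions.
\end{proof}

\section{Reduction to a linear inverse problem}\label{sec:reduction}

We need the following result of \cite{AGTU}, which we state only for smooth
coefficients on a disc. Let $\mathcal D=\diag(\dbar,\partial)$ act on
functions with values in $\C^n\oplus\C^n$.

\begin{theorem}[Albin--Guillarmou--Tzou--Uhlmann]\label{thm:AGTU}
Let $\Omega\subset\C$ be a disc and let
$V_1,V_2\in C^\infty(\overline\Omega;\C^{2n\times2n})$. Suppose that the
spaces
\[
 \{f|_{\partial\Omega}\,;\,f\in H^1(\Omega),\ (\mathcal D+V_j)f=0\},
 \qquad j=1,2,
\]
coincide. Then there are invertible $n\times n$ matrix functions $G,G'$ of
class $C^1$, equal to the identity on $\partial\Omega$, such that
\[
 \mathcal D+V_2=\diag(G,G')\,(\mathcal D+V_1)\,\diag(G,G')^{-1}.
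\]
\end{theorem}

This theorem compares two operators on the same trivial bundle. Our operators
act on two bundles that are identified only near the boundary, so we first
have to show that the identification extends.

\begin{proposition}[Pointwise correspondence of variations]\label{prop:point}
Let $u\in\M_1^a$ and $z_0\in D$. There is a complex linear isomorphism
$G_{u,z_0}\colon T_{u(z_0)}X_1\to T_{Pu(z_0)}X_2$ such that
\[
 (dP(u)\xi)(z_0)=G_{u,z_0}\,\xi(z_0)\qquad\text{for all }\xi\in\ker L_u .
\]
\end{proposition}

\begin{proof}
Choose $|z_0|<r<s<1$ with $u(A_r)\subset U$, and set $\Omega=sD$. The bundles
$\mathcal E_1=u^*TX_1$ and $\mathcal E_2=(Pu)^*TX_2$, and the operators
$L_1=L_u$ and $L_2=L_{Pu}$, are smooth on $\overline\Omega$. By
\eqref{eq:collar} they coincide over $\{r<|z|\le s\}$. For $r<t\le s$, apply
Proposition~\ref{prop:P} to the disc $z\mapsto u(tz)$ and use
\eqref{eq:reparam}. We obtain:
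\begin{equation}\label{eq:lin-data}
 \text{the $H^3(tD)$ solutions of $L_1\xi=0$ and $L_2\xi=0$ have the same
 traces.}
\end{equation}

\medskip
\noindent\textbf{Step 1: Compatible frames.}
Take smooth complex frames $e_j$ of $\mathcal E_j$ over $\overline\Omega$.
Near $\partial\Omega$ we have $e_1=e_2g$, where $g$ takes values in
$GL_n(\C)$. Let $m$ be the winding number of $\det g$, and let $\Lambda$ be
the real span of $e_1$ over $\partial\Omega$. Restrict $L_j$ to the $H^3$
sections with boundary values in $\Lambda$. By the Riemann--Roch theorem
\cite[Theorem~C.1.10]{MS}, the restricted operator has real index $n$ for
$j=1$, and $n+2m$ for $j=2$.

Let $\mathcal K$ be the common space of traces in \eqref{eq:lin-data} for
$t=s$. The unrestricted operator $L_j$ is onto, and its solutions are
determined by their traces. Hence the kernel and cokernel of the restricted
operator are isomorphic to
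\[
 \mathcal K\cap H^{5/2}(\Lambda)
 \qquad\text{and}\qquad
 H^{5/2}(\mathcal E_j|_{\partial\Omega})\big/
 \bigl(\mathcal K+H^{5/2}(\Lambda)\bigr),
\]
respectively. These spaces do not depend on $j$, so $m=0$. Consequently the
restriction of $g$ to a thin annulus at $\partial\Omega$ extends to a smooth
map $\overline\Omega\to GL_n(\C)$. Replacing $e_2$ by $e_2g$, we may assume
that $e_1=e_2$ near $\partial\Omega$. In these frames write
$L_j\xi=\dbar\xi+A^j\xi+B^j\overline\xi$.

\medskip
\noindent\textbf{Step 2: Equality of the $H^1$ data.}
Let $\xi\in H^1(\Omega)$ solve $L_1\xi=0$, and fix $t\in(r,s)$. Then $\xi$ is
smooth on $t\overline D$. By \eqref{eq:lin-data} there is a solution $\eta$ of
$L_2\eta=0$ on $tD$ with the same trace. By (UC), $\eta=\xi$ on
$\{r<|z|\le t\}$. Extending $\eta$ by $\xi$ gives an $H^1(\Omega)$ solution of
$L_2\eta=0$ with $\eta=\xi$ on $\partial\Omega$. By symmetry, the traces of
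the $H^1(\Omega)$ solutions of the two equations coincide.

\medskip
\noindent\textbf{Step 3: Complexification.}
Set
\[
 V_j=\begin{pmatrix}A^j&B^j\\ \overline{B^j}&\overline{A^j}\end{pmatrix}.
\]
The antilinear involution
$(\alpha,\beta)\mapsto(\overline\beta,\overline\alpha)$ preserves the kernel
of $\mathcal D+V_j$. Thus this kernel consists exactly of the functions
\begin{equation}\label{eq:complexify}
 (\xi,\overline\xi)+i(\eta,\overline\eta),\qquad L_j\xi=L_j\eta=0 .
\end{equation}
By Step~2, Theorem~\ref{thm:AGTU} applies and gives $G$ and $G'$.

Now let $\xi\in\ker L_u$ and $\widetilde\xi=dP(u)\xi$. Differentiating
\eqref{eq:collar} shows that $\widetilde\xi=\xi$ on $A_r$. Hence
$(G\xi,G'\overline\xi)$ and $(\widetilde\xi,\overline{\widetilde\xi})$ both
belong to $\ker(\mathcal D+V_2)$ and agree on $\partial\Omega$. By
\eqref{eq:complexify} and (UC) they are equal. In particular,
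$\widetilde\xi(z_0)=G(z_0)\xi(z_0)$.
\end{proof}

The linear map $G_{u,z_0}$ was constructed separately for each disc. We now
show that these maps are the differentials of a map between the targets.

\begin{theorem}[Reduction principle]\label{thm:reduction}
Let $(u,z_0)\in\M_1^a\times D$. There is a holomorphic diffeomorphism $f$ from
a neighborhood of $u(z_0)$ in $X_1$ onto a neighborhood of $Pu(z_0)$ in $X_2$
such that
\begin{equation}\label{eq:factor}
 Pv(z)=f(v(z))\qquad\text{for all $(v,z)$ near $(u,z_0)$.}
\end{equation}
The germ of $f$ at $u(z_0)$ is unique. It is the identity if $z_0\in\col(u)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:point}, the submersions $\ev_{z_0}$ and
$\ev_{z_0}\circ P$ have differentials with the same kernel at every point of
$\M_1^a$. Choose coordinates near $u$ in which $\ev_{z_0}$ is the projection
$W\times W'\to W$, where $W\subset X_1$ is open and $W'$ is a ball in a
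Hilbert space. The derivative of $\ev_{z_0}\circ P$ along $W'$ vanishes. Hence
\[
 \ev_{z_0}\circ P=f\circ\ev_{z_0}
\]
near $u$ for a smooth map $f\colon W\to X_2$. Differentiation gives
$df(v(z_0))=G_{v,z_0}$. Thus $f$ is holomorphic and, after shrinking $W$, a
diffeomorphism onto its image.

For $z$ near $z_0$, choose automorphisms $\phi_z$ of $D$ with $\phi_z(z_0)=z$
and $\phi_z\to\mathrm{Id}$ as $z\to z_0$. Then $v\circ\phi_z\to u$ in $H^3$ as
$(v,z)\to(u,z_0)$. By \eqref{eq:reparam},
\[
 Pv(z)=P(v\circ\phi_z)(z_0)=f(v(z)).
\]
The germ of $f$ is unique because $\ev_{z_0}$ is an open map. Finally, if
$z_0\in\col(u)$, then $z_0\in\col(v)$ for all $v$ near $u$, and
\eqref{eq:collar} shows that the germ is the identity.
\end{proof}

\section{Uniqueness results}\label{sec:uniqueness}

\subsection{Uniqueness along discs}

Let $\mathcal G$ be the set of germs of local holomorphic diffeomorphisms from
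$X_1$ to $X_2$, with the usual sheaf topology. Let $\pi_1$ and $\pi_2$ assign
to a germ its source and its target. Both are local homeomorphisms.

\begin{lemma}\label{lem:hausdorff}
The space $\mathcal G$ is Hausdorff.
\end{lemma}

\begin{proof}
It suffices to show that two holomorphic maps on a connected open subset of
$X_1$ coincide if they agree on a nonempty open set. In coordinates,
differentiate $df\circ J_1=J_2(f)\circ df$ and use the symmetry of second
derivatives. This shows that $d^2f(v,v)+d^2f(J_1v,J_1v)$ depends only on $v$
and $(x,f,df)$. Taking the trace with respect to a $J_1$-invariant metric $g$,
we obtain a system
\[
 g^{\alpha\beta}\partial_\alpha\partial_\beta f=Q(x,f,df)
\]
with $Q$ smooth. The difference $w$ of two solutions locally satisfies
$|g^{\alpha\beta}\partial_\alpha\partial_\beta w|\le C(|w|+|dw|)$. By
Aronszajn's theorem \cite{Ar}, such a function vanishes near every point at
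which it vanishes to infinite order. The interior of the coincidence set is
therefore closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
For $x\in U$, let $\iota(x)$ be the germ of the identity at $x$. Let $Y$ be
the component of $\mathcal G$ containing $\iota(U)$. Give it the smooth and
almost complex structures pulled back by $\pi_1$. Then both $\pi_j$ are
holomorphic local diffeomorphisms.

Let $u_1\in\M_1^a$, so that $u_2=Pu_1$. For $z\in D$, let $\widehat u(z)$ be
the germ associated with $(u_1,z)$ by Theorem~\ref{thm:reduction}. By
uniqueness, the map $f$ in \eqref{eq:factor} represents $\widehat u(z)$ for
all $z$ near $z_0$. Thus $\widehat u$ is continuous. It equals
$\iota\circ u_1$ on the collar, so it extends to $\overline D$ and takes
values in $Y$. Finally, \eqref{eq:factor} gives $\pi_j\circ\widehat u=u_j$.
\end{proof}

\subsection{Lifting of spheres}

In what follows, a \emph{lift} is a continuous lift through $\pi_1$. Since $Y$
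is Hausdorff, two lifts of a map on a connected space coincide if they agree
at one point.

\begin{corollary}[Spheres lift]\label{cor:spheres}
Let $v\colon S^2\to X_1$ be holomorphic with area at most $a$, and suppose
that $v(w)\in U$. Then $v$ has a lift $\widehat v$ with
$\widehat v(w)=\iota(v(w))$.
\end{corollary}

\begin{proof}
We may assume that $v$ is nonconstant. Choose a closed round disc $\Delta$
centered at $w$ with $v(\Delta)\subset U$. The area of $v|_\Delta$ is
positive, so the complementary disc defines an element of $\M_1^a$. Lift it by
Theorem~\ref{thm:local}, and use $\iota\circ v$ on $\Delta$.
\end{proof}

\begin{lemma}[Stability of lifts]\label{lem:stable}
Let $K$ be compact, and let $h\colon K\to X_1$ have a lift $\widehat h$. Every
continuous map $h'$ sufficiently close to $h$ has a lift $\widehat h'$, and
$\widehat h'\to\widehat h$ uniformly as $h'\to h$ uniformly.
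\end{lemma}

\begin{proof}
Pull back a Riemannian metric from $X_1$ to $Y$. Along the compact set
$\widehat h(K)$, the exponential map of $Y$ is defined on balls of a fixed
radius. Set
\[
 \widehat h'=\exp_{\widehat h}\bigl((d\pi_1)^{-1}\exp_h^{-1}h'\bigr).\qedhere
\]
\end{proof}

\subsection{Global uniqueness}

For a tame structure $J$ on $\CP^n$, a \emph{parametrized $J$-line} is a
$J$-holomorphic map $S^2\to\CP^n$ of degree one. We use the following results
of Gromov \cite{Gr}; see \cite[Chapters~3, 5 and 7]{MS}.

\begin{enumerate}
\item[(G1)] Let $J^{(k)}\to J$ smoothly, with all structures tame. Every
sequence of parametrized $J^{(k)}$-lines has a subsequence that converges
smoothly to a parametrized $J$-line, after M\"obius reparametrization.
\item[(G2)] For a $C^\infty$-dense set of tame $J$, the space
\[
 \mathcal N(J)=\{(v,w,z)\,;\,v\text{ a parametrized $J$-line},\ w,z\in S^2\}
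 \big/PSL_2(\C)
\]
is a closed manifold of dimension $4n$. The map $[v,w,z]\mapsto(v(w),v(z))$ to
$\CP^n\times\CP^n$ is smooth and has degree one modulo two.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
A connected noncompact $2n$-manifold has $H_{2n}=0$, with coefficients in $\Z$
or in $\Z/2$ \cite[Proposition~3.29]{Ha}. We use this to show that $Y$ is
compact.

\medskip
\noindent\textbf{Step 1: Compactness in case (i).}
Choose structures $J^{(k)}\to J_1$ as in (G2), and fix $p\in U$. Choose
regular values $p_k\to p$ of the maps $[v,w,z]\mapsto v(w)$ on
$\mathcal N(J^{(k)})$, and let $N_k$ be the preimage of $p_k$. This is a
closed $2n$-manifold. The map
\[
 e_k\colon N_k\to\CP^n,\qquad e_k[v,w,z]=v(z),
\]
has degree one modulo two. Indeed, if $x$ is a regular value of $e_k$, then
$(p_k,x)$ is a regular value of the map in (G2).

We have no measurements for $J^{(k)}$. Nevertheless, we claim that for large
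$k$ every parametrized $J^{(k)}$-line $v$ with $v(w)=p_k$ has a lift with
$\widehat v(w)=\iota(p_k)$. Otherwise, there are pairs $(v_k,w_k)$ without
such a lift for infinitely many $k$. By (G1), we may reparametrize and pass to
a subsequence so that $v_k\to v$ and $w_k\to w$. Here $v$ is a $J_1$-line and
$v(w)=p$. By Corollary~\ref{cor:spheres}, $v$ has a lift with
$\widehat v(w)=\iota(p)$. Lemma~\ref{lem:stable} gives lifts
$\widehat v_k\to\widehat v$. For large $k$, the point $\widehat v_k(w_k)$ lies
in $\iota(U)$ and projects to $p_k$, so it equals $\iota(p_k)$. This is a
contradiction.

Fix such a large $k$. The normalized lifts are unique, and hence compatible
with reparametrization. By Lemma~\ref{lem:stable} they depend continuously on
$(v,w)$. Thus $[v,w,z]\mapsto\widehat v(z)$ is a lift of $e_k$. It follows
that $H_{2n}(Y;\Z/2)\ne0$, so $Y$ is compact.

\medskip
\noindent\textbf{Step 2: Compactness in case (ii).}
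By unirationality and resolution of indeterminacy, there are a smooth
projective rational variety $Z$ of dimension $n$ and a surjective morphism
$\psi\colon Z\to X_1$. Its degree is positive, so it suffices to lift $\psi$.
Identify a nonempty Zariski open set $V\subset Z$ with a Zariski open subset
of $\C^n$, and choose $q\in V$ with $\psi(q)\in U$.

For $x\in V\setminus\{q\}$, the complex line through $q$ and $x$ extends to a
rational curve $c\colon S^2\to Z$. By Corollary~\ref{cor:spheres},
$\psi\circ c$ has a lift that takes the value $\iota(\psi(q))$ at $q$. Let
$\sigma(x)$ be its value at $x$, and put $\sigma(q)=\iota(\psi(q))$. Then
$\sigma=\iota\circ\psi$ near $q$.

To see that $\sigma$ is continuous at $x\ne q$, join $q$ to $x$ in $V$ by a
path $t\mapsto q+\zeta(t)(x-q)$ with $\zeta(t)\in\C$. This is possible because
only finitely many points of the line lie outside $V$. For $x'$ near $x$, the
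path $q+\zeta(t)(x'-q)$ also lies in $V$ and is uniformly close to the first
one. Lemma~\ref{lem:stable} and uniqueness of lifts give
$\sigma(x')\to\sigma(x)$. Hence $\sigma$ is a lift of $\psi|_V$.

Now let $x\in Z\setminus V$. Any two points of a smooth projective rational
variety lie on an irreducible rational curve \cite[Theorem~IV.3.9]{Ko}. Choose
such a curve $c$ with $c(w)=q$ and $c(z)=x$. Let $\widehat c$ be the lift of
$\psi\circ c$ with $\widehat c(w)=\sigma(q)$. The set $c^{-1}(V)$ has finite
complement in $S^2$ and is connected, so $\widehat c=\sigma\circ c$ there.

On a small ball $B$ around $x$, take the lift $\sigma_B$ of $\psi|_B$ with
$\sigma_B(x)=\widehat c(z)$. Then $\sigma_B\circ c=\widehat c$ near $z$.
Therefore $\sigma_B$ and $\sigma$ agree at some point of the connected set
$B\cap V$, and hence on all of it. Since $V$ is dense, these local extensions
define a lift of $\psi$ on $Z$. Thus $Y$ is compact.

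\medskip
\noindent\textbf{Step 3: Conclusion.}
Since $Y$ is compact, $\pi_1$ and $\pi_2$ are covering maps. The manifold
$X_1$ is simply connected; in case (ii) this is Serre's theorem \cite{Se}.
Hence $\pi_1$ is a diffeomorphism, and $F=\pi_2\circ\pi_1^{-1}$ is a
holomorphic universal covering of $X_2$ with $F|_U=\mathrm{Id}$.

Let $\gamma$ be a deck transformation of $F$. It is a holomorphic
diffeomorphism of $X_1$. In case (i), it maps a $J_1$-line to a sphere of
positive area. It therefore acts trivially on $H_2(\CP^n)$, and so on the whole
cohomology ring. Its Lefschetz number is $n+1$. In case (ii), we have
$H^{0,k}(X_1)=0$ for $k>0$, so the holomorphic Lefschetz number of $\gamma$ is
one. In either case $\gamma$ has a fixed point and must be the identity. Thus
$F$ is a diffeomorphism.
\end{proof}

\begin{remark}[Measurements without areas]
Suppose that $J_1$ and $J_2$ are two tame structures on the same
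$(\CP^n,\omega_{FS})$ that agree on $U\subset\CP^n$. The areas of two discs
with the same boundary differ by an integer, so they are equal if both lie in
$[0,1)$. In this situation Theorem~\ref{thm:global}(i) only requires the
boundary values of the discs of area less than one.
\end{remark}

\section{The projective plane: uniqueness from lines and conics}
\label{sec:conics}

Let $J$ be a tame structure on $\CP^2$. A \emph{line} or a \emph{smooth conic}
is an embedded $J$-holomorphic sphere of degree one or two, respectively. A
\emph{conic} is either a smooth conic or a union of two lines, which may be
equal. We use the following facts from \cite{Gr}; see also \cite{MS,Si}.

\begin{enumerate}
\item[(P1)] Two distinct points lie on a unique line, and each complex tangent
direction is tangent to a unique line. In both cases the line depends smoothly
on the data. Two distinct lines meet transversally in exactly one point.
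\item[(P2)] Distinct irreducible $J$-holomorphic curves of degrees $d$ and
$d'$ have at most $dd'$ common points.
\item[(P3)] Any five points lie on a conic. Every sequence of conics has a
subsequence converging to a conic in the Hausdorff metric. If the limit is a
union of distinct lines $\ell$ and $m$, then every closed disc in
$m\setminus\ell$ is a smooth limit of discs in the conics.
\end{enumerate}

We note two consequences. A conic through five points, no three of which are
collinear, is smooth. A conic containing three points of a line contains that
line.

\subsection{Detection of concurrent lines}

The following lemma is the pseudoholomorphic version of a classical property
of degenerating pencils of conics.

\begin{lemma}\label{lem:bezout}
Let $\ell,m,m'$ be distinct lines, and let $C_k\to\ell\cup m$ and
$C_k'\to\ell\cup m'$ be smooth conics. Suppose that $C_k\cap C_k'$ contains
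four distinct points whose distances to $\ell$ tend to zero. Then $\ell,m,m'$
have a common point.
\end{lemma}

\begin{proof}
Suppose that the point $y$ of $m\cap m'$ does not lie on $\ell$. By (P3) and
transversality, $C_k$ and $C_k'$ meet at a point close to $y$ when $k$ is
large. They then have five common points. Since their limits differ, they are
distinct for large $k$. This contradicts (P2).
\end{proof}

Assume now the hypotheses of Theorem~\ref{thm:conics}. Each line or smooth
conic $C\subset X_1$ that meets $U$ has a partner $\widetilde C\subset X_2$ of
the same degree with $\widetilde C\cap U=C\cap U$. By (P2), the correspondence
$C\mapsto\widetilde C$ is well defined and bijective.

\begin{proposition}[Concurrency is determined by the data]\label{prop:concur}
Let $\ell,m,m'\subset X_1$ be distinct lines that meet $U$ and pass through a
common point $x$. Then $\widetilde\ell,\widetilde m,\widetilde m'$ have a
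common point.
\end{proposition}

\begin{proof}
\textbf{Step 1: Conics converging to $\ell\cup m$.}
Choose distinct points $p_1,\dots,p_4\in(\ell\cap U)\setminus\{x\}$ and
distinct points $q_1,q_2\in m\setminus\{x\}$. Choose $p_3^k\to p_3$ such that
no three of $p_1,p_2,p_3^k,q_1,q_2$ are collinear. This only requires $p_3^k$
to avoid finitely many lines. Let $C_k$ be a conic through these five points;
it is smooth. A subsequence converges to a conic containing $p_1,p_2,p_3$, and
hence $\ell$. The limit also contains $q_1$ and $q_2$, so it is $\ell\cup m$.
Choose $p_4^k\in C_k$ with $p_4^k\to p_4$.

\medskip
\noindent\textbf{Step 2: Conics converging to $\ell\cup m'$.}
Choose $q\in m'\setminus\{x\}$, and let $C_k'$ be a conic through $q$ and the
four points
\begin{equation}\label{eq:four}
 p_1,\quad p_2,\quad p_3^k,\quad p_4^k .
\end{equation}
No three of these four points are collinear, since they lie on $C_k$. The line
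through any two of them converges to $\ell$, and $q\notin\ell$. Thus $C_k'$ is
smooth for large $k$.

A subsequence converges to $\ell\cup m''$, where $m''$ is a line through $q$.
Since $q\notin\ell\cup m$, the lines $\ell,m,m''$ are distinct.
Lemma~\ref{lem:bezout} shows that $x\in m''$. Hence $m''=m'$.

\medskip
\noindent\textbf{Step 3: Passage to $X_2$.}
For large $k$, the points \eqref{eq:four} lie in $U$. They therefore belong to
$\widetilde C_k\cap\widetilde C_k'$, and they converge to points of
$\widetilde\ell$. Pass to a subsequence along which $\widetilde C_k$ and
$\widetilde C_k'$ converge. The limit of $\widetilde C_k$ contains
$(\ell\cup m)\cap U$, and thus infinitely many points of each of
$\widetilde\ell$ and $\widetilde m$. It must be
$\widetilde\ell\cup\widetilde m$. In the same way,
$\widetilde C_k'\to\widetilde\ell\cup\widetilde m'$. Now apply
Lemma~\ref{lem:bezout} in $X_2$.
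\end{proof}

\subsection{Recovery of the almost complex structure}

\begin{proof}[Proof of Theorem~\ref{thm:conics}]
\textbf{Step 1: Construction of $F$.}
Let $x\in X_1$, and consider the lines through $x$ that meet $U$. There are
infinitely many of them. By Proposition~\ref{prop:concur}, any three of their
partners are concurrent. Hence all the partners pass through a unique point,
which we call $F(x)$. Interchanging $X_1$ and $X_2$ gives the inverse of $F$.
By construction $F|_U=\mathrm{Id}$, and $F(\ell)=\widetilde\ell$ for every line
$\ell$ meeting $U$.

\medskip
\noindent\textbf{Step 2: Smoothness.}
Fix $x_0\in X_1$, and choose $q_1,q_2\in U$ such that $x_0,q_1,q_2$ are not
collinear. For $x$ near $x_0$, let $\ell_i(x)$ be the line through $x$ and
$q_i$. Its partner is the $J_2$-line tangent to $T_{q_i}\ell_i(x)$ at $q_i$.
By (P1), this partner depends smoothly on $x$. The point $F(x)$ is the
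transversal intersection of the two partners, so $F$ is smooth. By symmetry it
is a diffeomorphism.

\medskip
\noindent\textbf{Step 3: Holomorphicity.}
Fix $x\in X_1$, and let $J'=F^*J_2$ on $T_xX_1$. The lines through $x$ that
meet $U$ correspond to a nonempty open set of complex directions. Their
tangent planes are $J'$-invariant, because $F$ maps them to $J_2$-lines. Thus
\[
 v\wedge J_1v\wedge J'v=0
\]
for $v$ in a nonempty open set. This identity is polynomial in $v$, so it
holds for all $v$.

Regard $T_xX_1$ as $\C^2$ by means of $J_1$. Then $J'v=c(v)v$ with
$c(v)\in\C$ for every $v\ne0$. Additivity gives $c(v)=c(w)$ whenever $v$ and
$w$ are linearly independent over $\C$. Hence $c$ is constant, and $c^2=-1$.
We conclude that $F^*J_2=\pm J_1$ at every point. The sign is locally constant
and is positive on $U$, so $F^*J_2=J_1$ on $X_1$.
\end{proof}

\end{document}
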